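# Quasinormal Modes of Slowly Rotating Black Holes in Halos: Sharp Range of Validity of the Local Kerr Law

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine analytically when the axial quasinormal modes of a slowly rotating black hole in a halo are the redshifted and uniformly dragged modes of Kerr. The halo density rises from an inner edge as $\sigma(r-r_{\rm in})^\alpha$. We make no expansion in compactness and allow general rotation laws. With $\Lambda=\ell+1/2$, the residuals of the frequency and of its spin coefficient are both governed by the single parameter $\sigma\Lambda^{n-\alpha-3/2}$, and we obtain their large-$\ell$ coefficients explicitly. For the Hernquist halo with edge at $4M_{\rm BH}$ and compactness $\mathcal C\le1/3$, this gives an error bound for $n=0,1,2$ that is uniform in $\ell$. The restriction on $n$ is sharp. In every such halo the overtones $n\geq3$ disappear in the eikonal limit, although the light ring lies in vacuum. A string of modes damped at three times the Lyapunov exponent replaces them. We also prove that the horizon of a black hole in static matter carries between $s^{-1}$ and $s^{-2}$ times the total angular momentum, where $s$ is the cavity redshift. This explains beyond weak compactness why static matter and matter with zero angular momentum shift the rotational splitting in opposite directions.

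## 1. Introduction

The ringdown of a black hole is described by its quasinormal modes (QNMs) [1], which are displaced by surrounding matter. Relativistic halo solutions with vanishing radial pressure [2], including versions with a vacuum cavity around the horizon [3], provide a controlled setting for this effect. Their axial modes are redshifted at leading order [2,4], and the redshift persists with radial pressure [5]. Recent numerical work has resolved the much smaller departures from a common redshift, for halos with an inner edge [6] and for overtones of both parities [7].

Rotation adds the question of where the angular momentum resides. Using the slowly rotating backgrounds of Ref. [8], Feng and Wang [9] proposed a local Kerr estimate built from the cavity redshift, the horizon spin and a uniform dragging term. They tested it for $\ell=2$, $n=0,1$ on twenty Hernquist halos with two rotation laws. They also inferred from the geodesic correspondence [10] that it describes each fixed overtone at large $\ell$. Redshifted Kerr spectra have since been compared numerically with slowly rotating fluid models [11], and at finite spin with scalar [12] and gravitational [13] modes. These comparisons concern selected modes. They do not give an error estimate across multipoles or identify where the approximation fails.

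The inner edge is a natural source of failure, because the metric is not smooth there. Nonsmooth potentials are known to change the high overtones at fixed $\ell$ [14,15], and matter shells generate additional Regge poles [16]. In semiclassical analysis, smooth potentials retain the ladder of barrier-top resonances [17], whereas trajectories returning to the barrier top produce logarithmically spaced resonances and can destabilize the spectrum [18]. An edge outside the light ring supplies such a return path through weak reflection.

Here we prove the local Kerr law with a sharp remainder, to first order in spin, and describe the spectrum that replaces it. Our tools are QNM perturbation theory [19], parabolic cylinder matching at the potential peak [20], WKB error control on complex paths [21], and reflection from a nonanalytic point [22]. The new results are the rotational residual, the uniformity in $\ell$, the loss of overtones, and the bounds on angular momentum partition. Section 2 treats the background and Sec. 3 the perturbation problem. Section 4 derives the matching conditions, Sec. 5 extracts the spectra, and Sec. 6 concludes. All numbers are either quoted from the literature or obtained by substitution in closed formulas.

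## 2. Halo background geometry

### 2.1 Matter model and field equations

We set $M_{\rm BH}=1$ and write $f=1-2/r$ and $b=r_{\rm in}>3$. To first order in the spin parameter $j_{\rm ADM}$,

$$
ds^2=-A\,dt^2+\frac{dr^2}{B}+r^2d\Omega_2^2-2j_{\rm ADM}\,\chi\,r^2\sin^2\theta\,dt\,d\varphi,\qquad B=1-\frac{2M(r)}{r}.
\tag{2.1}
$$

The matter is an anisotropic fluid with $P_r=0$ and angular velocity $j_{\rm ADM}\Omega(r)$. The halo mass $\Delta M=M-1$ vanishes for $r\le b$. The static field equations [2] give $M'=4\pi r^2\rho$ and

$$
A=s^2N,\qquad N=fe^{2U},\qquad U'=\frac{\Delta M}{(r-2)(r-2M)},\qquad U(b)=0,\qquad s=e^{-U(\infty)}.
\tag{2.2}
$$

We abbreviate

$$
\mathfrak j=\sqrt{B/A},\qquad \tau=\frac{M'}{r-2M}=-\frac{\mathfrak j'}{\mathfrak j},\qquad q=1+\frac{P_t}{\rho}=\frac{2r-3M}{2(r-2M)},
\tag{2.3}
$$

so that $\int_b^\infty\tau\,dr=\ln(1/s)$. Let $J(r)$ be the enclosed Komar angular momentum in units of $j_{\rm ADM}$. The dragging equation [8,9] is

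$$
\chi'=-\frac{6J}{r^4\mathfrak j},\qquad J'=\frac23r^3\mathfrak j\,q\,\tau\,(\Omega-\chi),\qquad \chi(\infty)=0,\quad J(\infty)=1.
\tag{2.4}
$$

In the cavity $J$ equals a constant $\kappa=J_{\rm H}/J_{\rm ADM}$, and

$$
A=s^2f,\qquad \chi=c+\frac{2s\kappa}{r^3}.
\tag{2.5}
$$

The ZAMO configuration has $\Omega=\chi$ and the Static configuration has $\Omega=0$. We label them Z and S.

### 2.2 Halos with an inner edge

Put $y=r-b$. We assume that the total mass is finite and that $M'\ge0$ and $r\geq3M$ on $[b,\infty)$. We also assume that $M$ and $J$ continue analytically to a sector $\Sigma=\{|\arg y|\le\vartheta_0\}$, $\vartheta_0\le\pi/2$, on which $M$ is bounded and

$$
\begin{gathered}
M'=\sigma y^\alpha[1+O(y)],\qquad |M'|\le K\min(1,\sigma|y|^\alpha),\qquad 0<\sigma\le K,\quad\alpha\ge0,\\
|U|\le K,\qquad K^{-1}\le|B|\le K,\qquad |J|\le K|r|^2,\qquad |J'|\le K|r^2M'|.
\end{gathered}
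\tag{2.6}
$$

The last two conditions are the only restrictions on the rotation law. Below, $K$ denotes a constant that may change from line to line. Unless we fix the halo, constants depend on it only through $b$, $\alpha$, $\vartheta_0$ and the constants in (2.6). In particular, they are independent of $\sigma$.

The Hernquist halo of Refs. [3,9] has $b=4$. With $a=a_0+4$, $\mathcal C=M_{\rm halo}/a_0$ and $\epsilon=1/M_{\rm halo}$,

$$
\Delta M=\frac{M_{\rm halo}\,y^2}{(y+a)^2},\qquad M'=\frac{\sigma y}{(1+y/a)^3},\qquad \alpha=1,\qquad\sigma=\frac{2M_{\rm halo}}{a^2}<2\epsilon\,\mathcal C^2 .
\tag{2.7}
$$

All these halos with $\mathcal C\le1/3$ satisfy our assumptions with common constants and $\vartheta_0=\pi/2$. On the real axis, $M/r\le(1+\mathcal C)/4\le1/3$ [9]. For $\operatorname{Re}y\ge0$ we have $|y+a|^2\geq|y|^2+a^2$ and $|r-2|\ge|y|$. Hence $|M'|\le\min(\sigma|y|,2\mathcal C)$, and $X=1-B/f=2\Delta M/(r-2)$ obeys

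$$
|X|\le\frac{2M_{\rm halo}|y|}{|y|^2+a^2}\le\mathcal C,\qquad U'=\frac{M_{\rm halo}}{(y+a)^2}\,\frac{y^2}{(r-2)^2}\,\frac1{1-X}.
\tag{2.8}
$$

These relations bound $B$, $B^{-1}$ and $U$. For ZAMO matter, $J=1$. For Static matter, integrate (2.4) inward along horizontal lines. There $|r^3\chi|$ is bounded by $K$ times the supremum of $|J|$ further out, and $\int|\tau|\,|dr|\le K$. Gronwall's inequality then gives $|J|\le K$ and $|J'|\le K|M'/r|$.

### 2.3 Frame dragging for the two fluid configurations

This subsection uses only the assumptions on the real axis, which imply $1\le q\le3/2$ and $\tau\le3M'/r$. For ZAMO matter, $J=1$ and $\mathfrak j\ge1$ give $\kappa_Z=1$ and $\chi_Z(b)<2/b^3$.

For Static matter, (2.4) shows that $J$ and $\chi$ are positive and increase inward. Define $w$ by $1+w=2J/(r^3\mathfrak j\chi)$, so that $w>-1$ and $w(\infty)=0$. Then

$$
w'=\frac{3w(1+w)}r-\tau\Big(\frac43q-1-w\Big),\qquad (\ln r^3\chi)'=-\frac{3w}r,\qquad(\ln J)'=-\frac{4q\tau}{3(1+w)}.
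\tag{2.9}
$$

If $w$ were negative somewhere, it would decrease from that point on, contradicting $w(\infty)=0$. Thus $w\ge0$. The first equation then gives $(w/r^3)'\geq-\tau/r^3$, so

$$
0\le w(r)\le3r^3\int_r^\infty\frac{M'(R)}{R^4}\,dR .
\tag{2.10}
$$

Since $\tau\not\equiv0$, we have $w\not\equiv0$, and the second equation gives $b^3\chi(b)>2$. At the edge $\mathfrak j=1/s$, and therefore $s\kappa=\frac12b^3\chi(b)[1+w(b)]>1$. The third equation gives $\ln\kappa<2\ln(1/s)$. We have shown the following.

**Result 1.** *For every halo with $\rho\geq0$, $\rho\not\equiv0$ and $r\ge3M$,*

$$
s\kappa_Z=s<1<s\kappa_S<\frac1s,\qquad \chi_Z(b)<\frac2{b^3}<\chi_S(b).
\tag{2.11}
$$

For Hernquist halos, (2.10) gives $w\le\max M'\le8\mathcal C/27\le8/81$. The third equation in (2.9) then improves the lower bound to

$$
s\kappa_S>s^{-1/5}.
\tag{2.12}
$$

## 3. Axial perturbations and analytic formulation

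### 3.1 Master equation in cavity variables

We use the axial master equation of Refs. [9,23], including its closure for the matter perturbations. With $z=mj_{\rm ADM}$, $L=\ell(\ell+1)$ and time dependence $e^{-i\omega t}$, it reads

$$
\frac{d^2\Psi}{dr_*^2}+\Big[\omega^2-\frac A{r^2}\Big(L-\frac{6M}r+M'\Big)-2z\omega\chi-\frac{2zr^2}{L\omega}\frac d{dr_*}\Big(\frac1{r^2}\frac{d\chi}{dr_*}\Big)\Big]\Psi=0,
\tag{3.1}
$$

where $dr_*=dr/\sqrt{AB}$. Introduce

$$
g=\frac{\sqrt{AB}}s,\qquad dx=\frac{dr}g,\qquad\hat\omega=\frac{\omega-zc}s,\qquad\hat\chi=\frac{\chi-c}s .
\tag{3.2}
$$

Equation (2.4) gives $\hat\chi_x=-6NJ/r^4$. Through first order in $z$, Eq. (3.1) is therefore $\Psi_{xx}+Q\Psi=0$ with

$$
Q=(\hat\omega-z\hat\chi)^2-\frac N{r^2}\Big(L-\frac{6M}r+M'\Big)+\frac{12z\,gr^2}{L\hat\omega}\Big(\frac{NJ}{r^6}\Big)'.
\tag{3.3}
$$

We treat $z$ as a complex parameter in (3.3) and expand each simple root as $\omega=\omega_0+z\omega_1+O(z^2)$. Only $\omega_0$ and $\omega_1$ are physical at this order, and they coincide with those of (3.1).

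A subscript v denotes the vacuum problem, in which $M=1$, $g=N=f$, $J=\kappa$ and $\hat\chi=2\kappa/r^3$ at all radii. Its roots are $\hat\omega_{\rm v}=\omega_{\rm Sch}+z\kappa\,\omega_{1,\rm Kerr}+O(z^2)$. The local Kerr law [9] is the statement that the residuals

$$
\delta\omega_0=\omega_0-s\,\omega_{\rm Sch},\qquad\delta\omega_1=\omega_1-s\kappa\,\omega_{1,\rm Kerr}-c
\tag{3.4}
$$

are small. They are the first two Taylor coefficients of $s(\hat\omega-\hat\omega_{\rm v})$ in $z$.

The two problems agree in the cavity, so they share the solution $\Psi_{\rm H}$ that is ingoing at the horizon. As in Ref. [9], the outgoing solution is the one that decays along a complex path on which $\operatorname{Im}(\omega r)$ grows linearly. At a QNM the two solutions are proportional in the cavity.

### 3.2 Outgoing solutions and comparison with vacuum

The logarithmic derivative $F=\Psi_x/\Psi$ satisfies $F_x+F^2+Q=0$. We control all WKB approximations with the following form of the standard error bound [21].

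**Lemma.** *Let $\xi\ge\xi_0$ be arclength on an infinite path in the $x$ plane, with $\dot x=dx/d\xi$. Let $G$ be a trial function with defect $d=G_x+G^2+Q$. Suppose that $\operatorname{Re}(G\dot x)\le-\mu$ and $|d|\le\mu\varepsilon$, where $\varepsilon(\xi)$ is nonincreasing and $0<\varepsilon\le\mu(\xi)/2$. Then there is an exact solution with $|F-G|\le\varepsilon$. It is holomorphic in any parameters in which $G$ and $Q$ are holomorphic.*

Indeed, $u=F-G$ is obtained as a fixed point of

$$
u(x)=\int_x^\infty e^{2\int_x^{x'}G}\,(u^2+d)\,dx' .
\tag{3.5}
$$

If $|u|\le\varepsilon$, the right side is at most $\int e^{-2\int\mu}\,\frac32\mu\varepsilon\,d\xi'\le\frac34\varepsilon$. The same estimate shows that the map contracts the norm $\sup|u|/\varepsilon$ by a factor $1/2$. Holomorphy follows from uniform convergence of the iteration. The resulting $\Psi$ decays at a rate of at least $\mu/2$.

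Now let $\Psi$ and $\Psi_{\rm v}$ be the outgoing solutions of the halo and vacuum problems, and put $\delta F=F-F_{\rm v}$. Differentiating $\Psi\Psi_{\rm v}\delta F=\Psi_{\rm v}g\Psi'-\Psi f\Psi_{\rm v}'$ and integrating along the path gives the exact identity

$$
\begin{aligned}
\Psi\Psi_{\rm v}\,\delta F\big|_r&=\int_r^\infty\Big[\Big(\frac Qg-\frac{Q_{\rm v}}f\Big)\Psi\Psi_{\rm v}-(g-f)\Psi'\Psi_{\rm v}'\Big]dr\\
&=\int_r^\infty\frac{\Psi\Psi_{\rm v}}g\Big[Q-Q_{\rm v}+(g-f)\Big(F_{\rm v}'-\frac{F_{\rm v}\,\delta F}f\Big)\Big]dr .
\end{aligned}
\tag{3.6}
$$

The second line uses $fF_{\rm v}'+F_{\rm v}^2+Q_{\rm v}=0$. By (2.6), both $g-f$ and $Q-Q_{\rm v}$ are bounded by $\sigma$ times a power of $|r|$, with an additional factor of order $L$ for the latter.

## 4. Vacuum cavity and matching conditions

### 4.1 Fixed multipole

Fix a simple Schwarzschild frequency with $\operatorname{Re}\omega_{\rm Sch}>0$. Suppose that $\Sigma$ contains the ray $r=b+i\xi$, and that for $\xi\geq\xi_0$

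$$
|\arg(\omega_{\rm Sch}/g)|\le\frac\pi2-\delta,\qquad|\arg(\omega_{\rm Sch}/f)|\le\frac\pi2-\delta,
\tag{4.1}
$$

with fixed $\delta>0$ and $\xi_0$. Let $(\hat\omega,z)$ lie in a small fixed neighborhood of $(\omega_{\rm Sch},0)$.

The trial function $G=i(\hat\omega-z\hat\chi)$ has defect $O(r^{-2})$. After increasing $\xi_0$, the Lemma applies to both problems with constant $\mu$. Normalize $\Psi=\Psi_{\rm v}=1$ at $\xi_0$. Equation (3.6) then bounds $\delta F$ by $\sigma$ times a power of $\xi$ for $\xi\geq\xi_0$. Integrating once, and using Gronwall's inequality on $[0,\xi_0]$, we obtain

$$
|\Psi-\Psi_{\rm v}|+|\Psi'-\Psi'_{\rm v}|\le K\sigma e^{-\xi/K},\qquad\xi\ge0 .
\tag{4.2}
$$

Consequently the matching determinant $\mathcal D=f(\Psi_{\rm H}\Psi'-\Psi\Psi_{\rm H}')|_b$ differs from $\mathcal D_{\rm v}$ by $O(\sigma)$. For small $\sigma$, Rouché's theorem gives a unique simple root near $\hat\omega_{\rm v}(z)$, holomorphic in $z$. Normalize $\Psi_{\rm H}=\Psi_{\rm v}$ at the vacuum root. Then (3.6) and (4.2) give

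$$
\hat\omega-\hat\omega_{\rm v}=-\frac1{\partial_{\hat\omega}\mathcal D_{\rm v}}\int_b^{b+i\infty}\Big[\Big(\frac Qg-\frac{Q_{\rm v}}f\Big)\Psi_{\rm v}^2-(g-f)\Psi_{\rm v}'^{\,2}\Big]dr+O(\sigma^2),
\tag{4.3}
$$

with the right side evaluated at that root. This holds on a fixed disc in $z$, so Cauchy's estimate allows it to be differentiated. It therefore gives the leading terms of both residuals, and

$$
|\delta\omega_0|+|\delta\omega_1|\le K\sigma .
\tag{4.4}
$$

To check (4.1) for Hernquist halos, write $g/f=e^U(1-X)^{1/2}$ and decompose (2.8) as

$$
U'=\frac{M_{\rm halo}}{(y+a)^2}\Big[1+\frac X{1-X}+\frac{y^2/(r-2)^2-1}{1-X}\Big].
$$

On $y=i\xi$, the first term contributes $M_{\rm halo}\xi/(a^2+\xi^2)\le\mathcal C/2$ to $\operatorname{Im}U$. By (2.8), the second contributes at most $\mathcal C^2/(1-\mathcal C)$. The numerator of the third is $O(\xi^{-1/2})$, so it contributes $O(M_{\rm halo}a^{-3/2})=O(\sqrt\sigma)$. Hence

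$$
|\arg(g/f)|\le\frac{\mathcal C}2+\frac{\mathcal C^2}{1-\mathcal C}+\frac12\arcsin\mathcal C+O(\sqrt\sigma).
\tag{4.5}
$$

For $\mathcal C\le1/3$ the explicit terms sum to less than $0.51<\pi/6$. Since $\arg f\to0$ along the ray, (4.1) holds for small $\sigma$ whenever $|\arg\omega_{\rm Sch}|\le\pi/3$.

### 4.2 Light ring region

We now take $\Lambda=\ell+1/2$ large, with no smallness assumption on $\sigma$. Let $\lambda=1/\sqrt{27}$, which is both the frequency and the Lyapunov exponent of the Schwarzschild light ring. Define $\nu$ by

$$
\omega=s\lambda(\Lambda+\nu)+z\Big(c+\frac{2s\kappa}{27}\Big).
\tag{4.6}
$$

All estimates below are uniform for $\nu$ in a compact set and $|z|\le1$. Equation (3.3) becomes $Q=\Lambda^2k^2+\Lambda Q_1+O(1)$, where

$$
k^2=\lambda^2-\frac N{r^2},\qquad Q_1=2\lambda\Big[\lambda\nu+z\Big(\frac{2\kappa}{27}-\hat\chi\Big)\Big].
\tag{4.7}
$$

The trial functions

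$$
G_\pm=\pm i\Lambda k-\frac{k_x}{2k}\pm\frac{iQ_1}{2k}
\tag{4.8}
$$

cancel the terms of order $\Lambda^2$ and $\Lambda$ in the defect.

In vacuum, $x=r-3+2\ln(r-2)$ and

$$
\frac{k_{\rm v}}f=\lambda\,\frac{r-3}{r-2}\sqrt{\frac{r+6}r},\qquad k_{\rm v}=\lambda^2x+O(x^2).
\tag{4.9}
$$

Integration of (4.8) gives $k_{\rm v}^{-1/2}e^{\pm i\Theta}$, with $\Theta=\Lambda I_0+\nu I_1+z\kappa I_2$ and

$$
I_0=\int_3^r\frac{k_{\rm v}}f\,dr,\qquad I_1=\int^r\frac{\lambda^2\,dr}{fk_{\rm v}},\qquad I_2=\int_3^r\frac{2\lambda}{fk_{\rm v}}\Big(\frac1{27}-\frac1{r^3}\Big)dr .
\tag{4.10}
$$

The constant in $I_1$ is fixed by $I_1=\ln(\sqrt2\lambda x)+O(x)$ as $x\to0^+$.

For $\operatorname{Re}r\geq3$ and $\operatorname{Im}r\geq0$, Eq. (4.9) gives $-\pi/12\le\arg(k_{\rm v}/f)<\pi/2$. Thus $e^{i\Lambda I_0}$ decays along every ray of direction $e^{i\pi/4}$ in this quadrant, and $\operatorname{Im}I_0\ge0$ there. Away from $r=3$ the defect is $O(r^{-2})$, because its constant terms cancel at infinity. The Lemma with $\varepsilon=K/(\Lambda|r|^2)$, together with its mirror image in the lower quadrant, gives exact vacuum solutions

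$$
\Psi_\pm=k_{\rm v}^{-1/2}e^{\pm i\Theta}\,[1+O(\Lambda^{-1})],\qquad F_\pm=G_\pm+O(\Lambda^{-1}),
\tag{4.11}
$$

for $\operatorname{Re}r\geq b$ and $\pm\operatorname{Im}r\geq0$. They are normalized at infinity, and $\Psi_+$ is the outgoing solution $\Psi_{\rm v}$. The Riccati equation also gives $F_{\rm v}'=i\Lambda k_{\rm v}'+O(1)$.

Near the light ring, put $Y=\sqrt{2\Lambda}\,\lambda x$. For bounded $Y$ the equation is

$$
\Psi_{YY}+\Big[\frac{Y^2}4+\nu+O(\Lambda^{-1/2})\Big]\Psi=0 .
\tag{4.12}
$$

With $\beta=i\nu-1/2$, the limiting equation has the parabolic cylinder solutions

$$
\begin{aligned}
W_+&=e^{i\pi\beta/4}D_\beta(e^{-i\pi/4}Y)\sim Y^{\beta}e^{iY^2/4},\\
W_-&=e^{i\pi(\beta+1)/4}D_{-\beta-1}(e^{i\pi/4}Y)\sim Y^{-\beta-1}e^{-iY^2/4}.
\end{aligned}
$$

These asymptotic forms have relative error $O(Y^{-2})$ and may be differentiated. The standard connection formula [24] gives

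$$
e^{-i\pi\beta}W_+(-Y)=W_+(Y)+\mathcal A_0W_-(Y),\qquad\mathcal A_0(\nu)=\frac{i\sqrt{2\pi}\,e^{\pi\nu/2}}{\Gamma(\frac12-i\nu)} .
\tag{4.13}
$$

To justify the matching, apply the Lemma on the ray from $r=3$ in direction $e^{i\pi/4}$, for $\xi\geq R\Lambda^{-1/2}$ with $R$ large and fixed. Use the trial function

$$
G=G_++u_W,\qquad u_W=\partial_x\ln\frac{W_+}{Y^\beta e^{iY^2/4}}=O(\Lambda^{-1}\xi^{-3}).
$$

For $\xi\le1$, the defect of $G_+$ is $\beta(\beta-1)/x^2+O(1/\xi)$. Moreover, $G_+$ differs from $G_W=i\Lambda\lambda^2x+\beta/x$ by $O(\Lambda\xi^2+1)$. The equation for $W_+$ gives

$$
(u_W)_x+2G_Wu_W+u_W^2=-\frac{\beta(\beta-1)}{x^2},
$$

which cancels the double pole. The defect of $G$ is therefore $O(1/\xi)$ for $\xi\le1$, and it is $O(\xi^{-2})$ beyond. We may take $\mu=\Lambda\min(\xi,1)/K$ and $\varepsilon=K/(\Lambda\xi^2)$, for which $\int\varepsilon\,d\xi=O(\Lambda^{-1/2})$.

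This determines $\Psi_+$ and its $Y$ derivative at the inner end of the ray. Equation (4.12) propagates them over any bounded $Y$ region. Treating $\Psi_-$ in the same way, we find, up to a common factor,

$$
\Psi_\pm=\Lambda^{\mp i\nu/2}\,[W_\pm(Y)+O(\Lambda^{-1/2})].
\tag{4.14}
$$

For the horizon solution, use the ray $x=-\xi e^{i\vartheta}$ with small $\vartheta>0$. On the real axis $-k_{\rm v}$ increases with $\xi$ and approaches $\lambda$ exponentially. Hence

$$
\arg(k_{\rm v}\dot x)=\vartheta\,(1+\xi\,\partial_\xi\ln|k_{\rm v}|)+O(\vartheta^2)>\vartheta/2 ,
$$

and $e^{i\Lambda I_0}$ again decays. The defect of $G_+$ vanishes exponentially toward the horizon. The preceding argument with $Y\to-Y$ gives $\Psi_{\rm H}\propto W_+(-Y)+O(\Lambda^{-1/2})$. Since the Wronskian of $W_+$ and $W_-$ does not vanish,

$$
\Psi_{\rm H}\propto\Psi_++\Lambda^{-i\nu}\mathcal A\,\Psi_-,\qquad\mathcal A(\nu,z)=\mathcal A_0(\nu)+O(\Lambda^{-1/2}),
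\tag{4.15}
$$

with $\mathcal A$ holomorphic. Its zeros are the vacuum QNMs. By Rouché's theorem they are simple and lie at $\nu_n^{\rm v}(z)=\nu_n+O(\Lambda^{-1/2})$, where

$$
\nu_n=-i\Big(n+\frac12\Big),\qquad\mathcal A_0'(\nu_n)=\sqrt{2\pi}\,i^ne^{-i\pi/4}\,n! .
\tag{4.16}
$$

### 4.3 Reflection at the inner edge

We first need a path through the halo. Because $r\geq3M$, the function $N/r^2$ is nonincreasing, so $k\ge k_b\equiv k(b)>0$ on $[b,\infty)$. By (2.6), $r\partial_rk^2$ and $r\partial_r\ln g$ are bounded in $\Sigma$. In a narrower sector, $k/g$ is therefore bounded above and below in modulus, with $|\arg(k/g)|\le\pi/8$.

In this sector, $\mathcal S=\int_b^rk\,dr/g$ has $|\mathcal S|$ comparable to $|y|$ and $\operatorname{Im}\mathcal S$ comparable to $\operatorname{Im}y$. For small $\vartheta>0$, the curve $\arg\mathcal S=\vartheta$ thus runs from $b$ to infinity within the upper half of the sector. The defect of $G_+$ is bounded on this curve. The Lemma with $\mu=\Lambda/K$ gives $F=G_++O(\Lambda^{-1})$.

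Combining this with (4.11) and $\operatorname{Im}I_0\geq0$, the weight $E=\Psi\Psi_{\rm v}/(\Psi\Psi_{\rm v})|_b$ satisfies $|E|\le Ke^{-\Lambda|y|/K}$. For $|y|\le\Lambda^{-1/2}$ we have more precisely

$$
E=e^{-y/\zeta}\,[1+O(|y|+\Lambda|y|^2)],\qquad\zeta=\frac{if_b}{2\Lambda k_b},\qquad f_b=f(b).
\tag{4.17}
$$

The remaining part of the path contributes to (3.6) an amount that is $\sigma$ times an exponentially small factor. Near the edge, up to relative errors $O(y)$,

$$
U=\frac{\sigma y^{\alpha+2}}{(\alpha+1)(\alpha+2)\,b^2f_b^2},\qquad g-f=-\frac{\sigma y^{\alpha+1}}{(\alpha+1)\,b},\qquad k_{\rm v}'=\frac{b-3}{b^4k_b}.
$$

We also have $\hat\chi-2\kappa/r^3=O(\sigma y^{\alpha+2})$ and $\delta F=O(\Lambda^{-1}+|y|+\Lambda|y|^2)$. Counting $y$ as $O(1/\Lambda)$, the bracket in the second line of (3.6) is

$$
-\frac f{r^2}M'-\frac{2\Lambda^2f}{r^2}U+i\Lambda k_{\rm v}'(g-f)+O(\sigma\Lambda^{-\alpha-1}).
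\tag{4.18}
$$

The rotation law enters only the remainder. Using $\int_0^\infty y^pe^{-y/\zeta}dy=\Gamma(p+1)\zeta^{p+1}$ for the three displayed terms, we obtain

$$
\delta F(b)=-\frac{\sigma\,\Gamma(\alpha+1)\,\zeta^{\alpha+1}}{b^2}\Big[1-\frac1{2b^2k_b^2}-\frac{b-3}{2b^3k_b^2}\Big]+O(\sigma\Lambda^{-\alpha-2}).
\tag{4.19}
$$

Denote the bracket by $\mathcal P$. If $\theta_b$ is the angle between the critical null ray and the radial direction at the edge, so that $\sin^2\theta_b=27f_b/b^2$, then

$$
\mathcal P=1-\Big(1+\frac{P_t}\rho\Big)_{\!b}\tan^2\theta_b=\frac{2b^3-108b+189}{2(b-3)^2(b+6)} .
\tag{4.20}
$$

For dust, $\mathcal P$ reduces to $(\cos^4\theta_b-\sin^4\theta_b)/\cos^2\theta_b$. This is the difference of the helicity-reversing and helicity-preserving Born amplitudes [25] at scattering angle $\pi-2\theta_b$, which provides an independent check. For $b>3$, $\mathcal P$ vanishes only at $b\simeq6.23$, where the critical ray meets the edge at a Brewster angle. It equals $-23/4$ at $b=4$ and $-1/8$ at $b=6$.

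In the cavity, write the outgoing halo solution as $\Psi_++\mathcal R\Psi_-$. Continuity of $F$ at the edge gives

$$
\mathcal R=\frac{\delta F}{F_--F_+-\delta F}\,\frac{\Psi_+}{\Psi_-}\bigg|_{r=b}.
$$

Comparison with (4.15) shows that the QNMs are exactly the roots of $\mathcal A=\Lambda^{i\nu}\mathcal R$. With the $I_i$ evaluated at $r=b$ from now on, this condition reads

$$
\mathcal A(\nu,z)=\sigma\,\Lambda^{i\nu-\alpha-2}\,e^{2i\Lambda I_0}\,\mathcal E(\nu,z).
\tag{4.21}
$$

Here $\mathcal E$ is holomorphic and

$$
\mathcal E=\eta\,e^{2i(\nu I_1+z\kappa I_2)}+O(\Lambda^{-1}),\qquad\eta=-\frac{\Gamma(\alpha+1)\,\mathcal P}{b(b-2)}\Big(\frac{if_b}{2k_b}\Big)^{\alpha+2}.
\tag{4.22}
$$

## 5. Analytic results

### 5.1 Residual scaling beyond the local Kerr law

Fix $n$ and define

$$
h=\sigma\Lambda^{\,n-\alpha-3/2}.
\tag{5.1}
$$

On the disc $|\nu-\nu_n^{\rm v}|\le1/\ln\Lambda$, the left side of (4.21) is $(\nu-\nu_n^{\rm v})[\mathcal A_0'(\nu_n)+o(1)]$. The right side is $O(h)$, and its modulus is at least $h/K$ if $\mathcal P\ne0$.

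If $h\ln\Lambda$ is small, Rouché's theorem gives exactly one root in the disc, at a distance $O(h)$ from the center. At this root

$$
\Lambda^{i\nu}=\Lambda^{n+1/2}[1+O(e_\Lambda)],\qquad e_\Lambda=(h+\Lambda^{-1/2})\ln\Lambda .
$$

Substitution in (4.21) gives

$$
\nu-\nu_n^{\rm v}=h\,e^{2i\Lambda I_0}\big[C_ne^{2iz\kappa I_2}+O(e_\Lambda)\big],\qquad C_n=\frac{(-i)^ne^{i\pi/4}}{\sqrt{2\pi}\,n!}\,\eta\,e^{(2n+1)I_1}.
\tag{5.2}
$$

This holds uniformly for $|z|\le1$ and may therefore be differentiated at $z=0$. If instead $h\ln\Lambda$ is large and $\mathcal P\neq0$, the right side of (4.21) exceeds the left throughout the disc.

**Result 2.** *For halos satisfying the assumptions of Sec. 2.2, all sufficiently large $\ell$, and $h\ln\Lambda$ sufficiently small,*

$$
\begin{aligned}
\delta\omega_0&=s\lambda\,h\,e^{2i\Lambda I_0}\,[\,C_n+O(e_\Lambda)\,],\\
\delta\omega_1&=s\lambda\,h\,e^{2i\Lambda I_0}\,[\,2i\kappa I_2\,C_n+O(e_\Lambda)\,].
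\end{aligned}
\tag{5.3}
$$

*If $\mathcal P\neq0$ and $h\ln\Lambda$ is sufficiently large, no QNM lies within $s\lambda/\ln\Lambda$ of the local Kerr frequency.*

For $\mathcal P\ne0$, the ratio $\delta\omega_1/\delta\omega_0$ tends to $2i\kappa I_2$ as $e_\Lambda\to0$. This ratio depends on the horizon spin and the cavity radius, but not otherwise on the overtone, the density profile or the rotation law.

### 5.2 Higher multipoles and the loss of overtones

Now fix a halo with $\mathcal P\neq0$ and let $\ell\to\infty$. The modulus of the right side of (4.21) is comparable to $\Lambda^{-\operatorname{Im}\nu-\alpha-2}$.

On compact sets above the line $\operatorname{Im}\nu=-(\alpha+2)$, the right side tends to zero. The roots there are then in one-to-one correspondence with the zeros of $\mathcal A_0$. On compact sets below the line it diverges while $\mathcal A$ stays bounded, so there are no roots.

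Near a compact segment of the line on which $\mathcal A_0\ne0$, the function $\ln(\mathcal A/\sigma\mathcal E)$ is holomorphic and bounded. Equation (4.21) is equivalent to

$$
\nu=-i(\alpha+2)+\frac{2\pi p-2\Lambda I_0-i\ln(\mathcal A/\sigma\mathcal E)}{\ln\Lambda},\qquad p\in\mathbb Z .
\tag{5.4}
$$

For large $\Lambda$ the right side is a contraction in $\nu$. It gives one simple root for each $p$ such that $(2\pi p-2\Lambda I_0)/\ln\Lambda$ lies in the real range of the segment. Cauchy's estimate gives $\partial_z\ln(\mathcal A/\mathcal E)=-2i\kappa I_2+O(\Lambda^{-1/2})$. Differentiating (5.4) therefore yields $\partial_z\nu=-2\kappa I_2/\ln\Lambda+O(\ln^{-2}\Lambda)$.

**Result 3.** *Fix a halo with $\mathcal P\ne0$. As $\ell\to\infty$, the limit set of the QNMs in the $\nu$ plane is*

$$
\Big\{-i\big(n+\tfrac12\big):\ n+\tfrac12<\alpha+2\Big\}\ \cup\ \big\{\operatorname{Im}\nu=-(\alpha+2)\big\}.
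\tag{5.5}
$$

*The isolated modes obey (5.3). Away from any zero of $\mathcal A_0$ on the line, the remaining modes form a string with asymptotic spacing $2\pi s\lambda/\ln\Lambda$ and*

$$
\begin{aligned}
\operatorname{Im}\omega_0&=-(\alpha+2)\,s\lambda+O\Big(\frac1{\ln\Lambda}\Big),\\
\omega_1&=c+\frac{2s\kappa}{27}-\frac{2s\kappa\lambda I_2}{\ln\Lambda}+O\Big(\frac1{\ln^2\Lambda}\Big).
\end{aligned}
\tag{5.6}
$$

The threshold has a simple interpretation. A wave needs a round-trip time of about $\ln\Lambda/(s\lambda)$ to leave the light ring, reach the edge and return. During this time the $n$th overtone decays by $\Lambda^{-n-1/2}$, while the reflection costs a factor $\Lambda^{-\alpha-2}$. The overtone survives when the returning wave is the weaker of the two.

### 5.3 Hernquist halos

For the halo (2.7), we have $\alpha=1$, $k_b^2=5/864$ and $\eta=-\frac{23}{32}i\,(54/5)^{3/2}$. For each $n$, Result 2 covers all but finitely many multipoles with common constants. Equation (4.4) covers the others.

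**Result 4.** *Consider the Hernquist halos with $r_{\rm in}=4$ and $\mathcal C\le1/3$, with ZAMO or Static matter or any rotation law obeying (2.6). Fix $n$, and let $\ell$ range over the multipoles for which $\omega_{\rm Sch}$ is simple and $|\arg\omega_{\rm Sch}|\le\pi/3$. There are constants $K_n$ and $h_n>0$, independent of $\ell$, $\epsilon$ and $\mathcal C$, such that*

$$
|\omega_0-s\,\omega_{\rm Sch}|+|\omega_1-s\kappa\,\omega_{1,\rm Kerr}-c|\le K_n\,\sigma\Lambda^{\,n-5/2}\le2K_n\,\epsilon\,\mathcal C^2\Lambda^{\,n-5/2}
\tag{5.7}
$$

*whenever $\sigma\Lambda^{n-5/2}\ln\Lambda\le h_n$. The powers of $\sigma$ and $\Lambda$ cannot be improved.*

The condition on $\omega_{\rm Sch}$ holds for all large $\ell$ by (4.16). For $\ell=2$, the tabulated frequencies [1] with $n=0,1,2$ have $|\arg\omega_{\rm Sch}|\simeq13^\circ$, $38^\circ$ and $58^\circ$.

For $n\le2$, a single smallness condition on $\epsilon\mathcal C^2$ suffices for all these multipoles. For $n\geq3$, the law fails once $\sigma\Lambda^{n-5/2}\ln\Lambda$ is large. By Result 3, these overtones are eventually absent, and the string appears at $\operatorname{Im}\omega_0=-3s\lambda$. The eikonal formula of Ref. [9], which was stated for any fixed overtone, thus holds for $n=0,1,2$ and for no other $n$.

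### 5.4 Total versus horizon angular momentum

Let $\varpi=\operatorname{Re}\omega_{1,\rm Kerr}$ and suppose that $\varpi>2/b^3$. For $b=4$ the threshold is $1/32$. It is exceeded by the $\ell=2$ values $0.0629$ and $0.0719$ [9] and by the eikonal value $2/27$. From (2.5) and (3.4),

$$
\operatorname{Re}\omega_1-\varpi=(s\kappa-1)\Big(\varpi-\frac2{b^3}\Big)+\Big[\chi(b)-\frac2{b^3}\Big]+\operatorname{Re}\delta\omega_1 .
\tag{5.8}
$$

By Result 1, the first two terms are both negative for ZAMO matter and both positive for Static matter. Whenever the residual is smaller than their sum in magnitude,

$$
\operatorname{Re}\omega_{1,Z}<\operatorname{Re}\omega_{1,\rm Kerr}<\operatorname{Re}\omega_{1,S}.
\tag{5.9}
$$

This is the case for every surviving overtone of a fixed halo at large $\ell$.

It is also the case for the Hernquist modes of Result 4 with $n\le2$ and $\varpi>1/32$, once $a_0$ exceeds a threshold independent of $\ell$ and of $\mathcal C\le1/3$. Indeed,

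$$
\ln\frac1s\geq\int_{y\geq a}\frac{M'}r\,dr\geq\frac{\sigma a}{16}.
$$

Together with (2.12), this gives $|s\kappa-1|\geq\sigma a/K$ in both configurations, whereas $|\delta\omega_1|\le K\sigma$. The opposite shifts, derived in Ref. [9] to first order in $\mathcal C$, therefore persist at finite compactness.

At fixed horizon spin the relevant coefficient is $\omega_1^{\rm H}=\omega_1/\kappa$. The Kerr terms cancel between the two configurations, and (2.4) gives

$$
\omega_{1,S}^{\rm H}-\omega_{1,Z}^{\rm H}=\Delta c+\frac{\delta\omega_{1,S}}{\kappa_S}-\delta\omega_{1,Z},\qquad\Delta c=-6\int_b^\infty\Big(1-\frac{J_S}{\kappa_S}\Big)\frac{dr}{r^4\mathfrak j}<0 .
\tag{5.10}
$$

The leading residuals (5.3) also cancel in this difference. For the surviving overtones it therefore tends to the real negative constant $\Delta c$ as $\ell\to\infty$.

For Hernquist halos, let $a_0\to\infty$ with $\mathcal C\le1/3$. At fixed $r$, Eq. (2.10) gives $w\le3\sigma r/2\to0$. Also $s\mathfrak j\to1$ and

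$$
\frac{q\tau}\sigma\to\frac{(2r-3)(r-4)}{2(r-2)^2}.
$$

By (2.9), $(1-J_S/\kappa_S)/\sigma\le6r$, so dominated convergence applies. After an integration by parts,

$$
\frac{\Delta c}{s\sigma}\to-\frac43\int_4^\infty\frac{(2r-3)(r-4)}{r^3(r-2)^2}\,dr=-\frac43\int_4^\infty\Big[\frac3{r^3}+\frac1{4r^2}-\frac1{4(r-2)^2}\Big]dr=-\frac1{24}.
\tag{5.11}
$$

Uniform dragging thus contributes a relative difference of about $-\sigma/(24\varpi)$ between the two real spin coefficients. For $\epsilon=0.01$, $\mathcal C=0.3$ and $\ell=2$, this is $-0.116\%$ for $n=0$ and $-0.102\%$ for $n=1$. The values reported in Ref. [9] are $-0.118\%$ and $-0.141\%$. Exact agreement is not expected, because at fixed $\ell$ the residuals in (5.10) are of the same order in $\sigma$ as $\Delta c$.

## 6. Conclusions

The accuracy of the local Kerr law is controlled by the density at the inner edge, through $\sigma\Lambda^{n-\alpha-3/2}$. This parameter bounds the residuals of the frequency and of the spin coefficient, and it also locates the failure of the law. Except at one special cavity radius, only the overtones with $n+1/2<\alpha+2$ remain isolated in the eikonal limit. A vacuum light ring is therefore not sufficient for the geodesic correspondence.

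The role of horizon angular momentum is more robust than the overtone ladder. Even the modes that replace the lost overtones have a splitting fixed by the redshift, the horizon spin and the uniform dragging term, to the order shown in (5.6). The opposite responses of the two fluid configurations at fixed total spin follow from inequalities that hold for any density profile with $r\geq3M$.

These results are limited to first order in rotation and to the axial equation with the stated matter closure. We have not evaluated the constants in the error bounds, so they do not certify the percentages measured at $\ell=2$. The coefficients in (5.3) are asymptotic in $\ell$, and (4.3) should be used at low multipoles. In galactic halos $\sigma$ is tiny, so the first affected overtones are lost only at very large $\ell$. The loss concerns the spectrum and does not imply a large change in the waveform. Extending the edge reflection calculation to polar modes, dynamical matter and finite spin would show how far the threshold (5.5) carries over.

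## References

[1] E. Berti, V. Cardoso, and A. O. Starinets, Class. Quantum Grav. **26**, 163001 (2009), arXiv:0905.2975.

[2] V. Cardoso, K. Destounis, F. Duque, R. P. Macedo, and A. Maselli, Phys. Rev. D **105**, L061501 (2022), arXiv:2109.00005.

[3] Z. Shen, A. Wang, and S. Yin, Phys. Lett. B **862**, 139300 (2025), arXiv:2408.05417.

[4] L. Pezzella, K. Destounis, A. Maselli, and V. Cardoso, Phys. Rev. D **111**, 064026 (2025), arXiv:2412.18651.

[5] C.-Y. Chen, H. Hassanabadi, and S. Zare, "Quasinormal-mode redshifts of black holes in galactic halos with radial pressures," arXiv:2609.27379.

[6] B. Toshmatov, O. Rahimov, and Z. Stuchlík, "Black hole surrounded by a galactic halo with an inner edge," arXiv:2612.16367.

[7] K. Destounis and L. Pezzella, "Quasinormal modes of black holes in astrophysical environments: Rainbow in the dark matter," arXiv:2611.33295.

[8] S. Datta and C. Singha, Phys. Rev. D **113**, 124052 (2026), arXiv:2602.10579.

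[9] X.-H. Feng and B. Wang, "Quasinormal Modes of Slowly Rotating Black Holes in Hernquist Halos: Redshift and Angular Momentum," arXiv:2610.39548.

[10] V. Cardoso, A. S. Miranda, E. Berti, H. Witek, and V. T. Zanchin, Phys. Rev. D **79**, 064016 (2009), arXiv:0812.1806.

[11] K. Destounis, "Gravitational ringdown of slowly rotating black holes in matter halos: Fluid response, redshift and parity splitting," arXiv:2612.04500.

[12] K. Destounis and P. G. S. Fernandes, "Ringdown of rotating black holes in dark matter halos: Spin dependence and redshift," arXiv:2612.00136.

[13] L. Lui and A. K.-W. Chung, "Quasinormal modes of rotating black holes in astrophysical dark-matter halos," arXiv:2612.10179.

[14] H.-P. Nollert, Phys. Rev. D **53**, 4397 (1996).

[15] W.-L. Qian et al., "Asymptotical quasinormal mode spectrum for piecewise approximate effective potential," arXiv:2009.11627; "Asymptotic quasinormal frequencies in the perturbed Regge-Wheeler potential with a discontinuity," arXiv:2612.17651.

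[16] T. Torres, M. Ould El Hadj, S.-Q. Hu, and R. Gregory, "Regge pole description of scattering by dirty black holes," arXiv:2211.17147.

[17] J.-F. Bony, S. Fujiié, T. Ramond, and M. Zerzeri, "Barrier-top resonances for non globally analytic potentials," arXiv:1610.06384.

[18] J.-F. Bony, S. Fujiié, T. Ramond, and M. Zerzeri, "Resonances for homoclinic trapped sets," Astérisque **405** (2018); "An example of resonance instability," arXiv:2005.10035.

[19] P. T. Leung, Y. T. Liu, W.-M. Suen, C. Y. Tam, and K. Young, Phys. Rev. D **59**, 044034 (1999), arXiv:gr-qc/9903032.

[20] B. F. Schutz and C. M. Will, Astrophys. J. Lett. **291**, L33 (1985).

[21] F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, New York, 1974), Chap. 6.

[22] M. V. Berry, J. Phys. A **15**, 3693 (1982).

[23] X.-H. Feng and J. Peng, Phys. Rev. D **110**, 064078 (2024), arXiv:2404.16437.

[24] *NIST Digital Library of Mathematical Functions*, Secs. 12.2 and 12.9.

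[25] S. R. Dolan, Class. Quantum Grav. **25**, 235002 (2008), arXiv:0801.3805.
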